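\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\font\cmssl=cmss10 at 12 pt

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{Classification of odd generalized Einstein metrics on compact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}
We solve the generalized Einstein equation on Courant algebroids $E_{H,F}$ of type $B_3$ over compact $3$-manifolds, for positive definite metrics and $F\neq0$. No symmetry is assumed and the divergence operator is arbitrary. Up to coverings and homotheties, the solutions are $S^2\times\mathbb R$ and an explicit two-parameter family on $S^3$, in which the left-invariant solutions form a curve. The main step holds in every dimension: if the twisting $2$-form $F$ of a compact solution is exact, then it has a potential which is parallel for the connection with torsion $H$. As a consequence, all such solutions are obtained from ordinary generalized Einstein metrics by an explicit deformation.

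\section{Introduction}

In generalized geometry a metric and a collection of differential forms are regarded as a single structure on a Courant algebroid. Once a divergence operator is chosen, this structure has a Ricci tensor \cite{GF19}, whose vanishing is the generalized Einstein equation. On exact Courant algebroids the solutions are steady solitons of the generalized Ricci flow \cite{GFS}. The odd exact Courant algebroids $E_{H,F}$ of Rubio \cite{Ru}, also said to be of type $B_n$, carry a $2$-form $F$ in addition to the $3$-form $H$.

Left-invariant solutions on $3$-dimensional Lie groups were classified by Cort\'es and Krusche \cite{CK} in the exact case, and by Cort\'es and David \cite{CD} in the odd case, where one assumes $F\neq0$. Higher-dimensional groups were studied in \cite{CFG}. In all these works homogeneity makes the equation algebraic. Our aim is to remove homogeneity from the $3$-dimensional odd problem, for compact manifolds and positive definite metrics. We show that the equation itself forces the existence of symmetries, and that it can then be integrated completely.

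In Section \ref{general} we write the generalized Einstein equation in terms of the Riemannian metric $g$, the forms $H$, $F$ and the divergence operator. On a compact manifold it reduces to a system for $(g,H,F)$ and a single function $f$ (see Proposition \ref{gradient}).

In Section \ref{parallel} we work in arbitrary dimension. Let $\nabla^+$ be the metric connection with torsion $H$. We call a solution {\cmssl ordinary} if $F=0$.

\begin{thm}\label{main-n}
Let $(g,H,F)$ be a Riemannian odd generalized Einstein metric, with arbitrary divergence, on a compact manifold $M$. Assume that $F$ is exact.

i) There is a $1$-form $A$ such that $F=dA$ and $\nabla^+A=0$.

ii) The pair
\begin{equation}\label{deform}
\tilde g=g+A\otimes A,\qquad \tilde H=H+A\wedge dA
\end{equation}
is an ordinary generalized Einstein metric. The form $A$ is parallel for the $\tilde g$-metric connection with torsion $\tilde H$, and $|A|_{\tilde g}<1$.

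iii) Conversely, any ordinary solution $(\tilde g,\tilde H)$ on $M$, together with such a form $A$, defines an odd solution by (\ref{deform}) and $F=dA$.
\end{thm}

In Section \ref{three} we obtain the classification. To state it, consider the unit sphere $S^3\subset\mathbb C^2$ with its round metric $g_{S^3}$, and the smooth $1$-forms $\alpha_j:=\mathrm{Im}(\bar z_j\,dz_j)$. For $R\geq1$ let
$$
u:=R|z_1|^2+R^{-1}|z_2|^2,\quad \beta:=\frac{\alpha_1+\alpha_2}{u},\quad g_R:=g_{S^3}+\frac{R-R^{-1}}{u}\,(\alpha_2^2-\alpha_1^2).
$$
A {\cmssl homothety} replaces $(g,H,F)$ by $(t^2g,t^2H,tF)$, where $t>0$.

\begin{thm}\label{main}
Let $(g,H,F)$ be a Riemannian odd generalized Einstein metric, with $F\neq0$ and arbitrary divergence, on a compact $3$-manifold $M$. Up to a homothety, the universal cover of $(M,g,H,F)$ is isomorphic to exactly one of the following:

i) $S^2\times\mathbb R$, with $g=g_{S^2}+dt^2$, $H=0$ and $F=\vol_{S^2}$;

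ii) $S^3$, with
\begin{equation}\label{family}
g=g_R-\sin^2\theta\,\beta^2,\quad H=\cos^2\theta\,\beta\wedge d\beta,\quad F=\sin\theta\,d\beta,
\end{equation}
where $R\geq1$ and $0<\theta<\frac\pi2$.

All these structures are odd generalized Einstein. In case i), $M$ is the mapping torus of a rotation of $S^2$. In case ii), $M=S^3/\Gamma$, where $\Gamma$ is a finite subgroup, acting freely, of $U(2)$ when $R=1$ and of $U(1)\times U(1)$ when $R>1$.
\end{thm}

The solutions with $R=1$ are the Berger spheres which occur in \cite{CD}. Those with $R>1$ are not locally homogeneous as triples $(g,H,F)$. All admissible divergence operators are determined in Proposition \ref{divergences}.

\begin{cor}\label{topology}
A compact $3$-manifold admits a Riemannian odd generalized Einstein metric with $F\neq0$ if and only if it is diffeomorphic to $S^2\times S^1$ or to a spherical space form.
\end{cor}

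In Section \ref{further} we deduce a topological obstruction in all dimensions and the classification in dimension four for infinite fundamental group. We also extend Theorem \ref{main} to non-abelian gauge fields with a non-zero abelian component.

Let us indicate the relation with earlier work. For $\theta=0$, formula (\ref{family}) gives the marginal deformation of the $SU(2)$ model known in physics \cite{GK,HS}. These ordinary solutions were constructed geometrically by Streets \cite{St19}; see \cite{SU} for uniqueness in the generalized K\"ahler setting and \cite{St26} for the topology of low-dimensional solitons. Deformations which mix a parallel vector field with a gauge field are also familiar in string theory \cite{IKOP}. The point of Theorems \ref{main-n} and \ref{main} is that there are no other solutions. Proposition \ref{gradient} adapts Perelman's argument \cite{Pe}, which is known for $F=0$ \cite{OSW,KS}. Lemma \ref{reduction} is a version of the symmetry reduction of \cite{BH,KS}.

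Our method has two limitations. It says nothing when $F=0$; to our knowledge, the classification of compact $3$-dimensional ordinary solutions is open. It also needs $g$ to be positive definite. For other signatures the list is different: for instance, \cite{CD} contains negative definite solutions on the Heisenberg group.

\section{Odd generalized metrics on compact manifolds}\label{general}

\subsection{Basic definitions}

Manifolds are connected and without boundary. We use the conventions of \cite{CD}. Let $H\in\Omega^3(M)$ and $F\in\Omega^2(M)$ satisfy
\begin{equation}\label{bianchi}
dF=0,\qquad dH+F\wedge F=0.
\end{equation}
The Courant algebroid $E=E_{H,F}$ is the bundle $TM\oplus T^*M\oplus\mathbb R$, with the projection $\pi$ onto $TM$ as anchor and with
\begin{align*}
\langle X+\xi+a,Y+\zeta+b\rangle&=\tfrac12(\xi(Y)+\zeta(X))+ab,\\
[X+\xi+a,Y+\zeta+b]&=\mathcal L_X(Y+\zeta)-i_Yd\xi+2b\,da+i_Xi_YH\\
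&\quad-2(b\,i_XF-a\,i_YF)+X(b)-Y(a)+F(X,Y).
\end{align*}
After an isomorphism, which may change $H$ and $F$, any generalized metric takes the standard form $E_-=\{X-g(X)\mid X\in TM\}$, see \cite{CDK}. We always assume this form and identify the generalized metric with the triple $(g,H,F)$. It is called {\cmssl Riemannian} if $g$ is positive definite, which we assume from now on.

We identify vectors and $1$-forms by means of $g$, and write $X_\pm:=X\pm g(X)$ and $e_0:=1\in\mathbb R$. The bundle $E_+:=E_-^\perp$ is spanned by $e_0$ and the vectors $X_+$. The components of $\sigma\in E$ in $E_\pm$ are denoted by $\sigma_\pm$.

For forms we use the scalar product in which the monomials of an orthonormal coframe are orthonormal. For other tensors we use the full contraction. Define
$$
H^2(X,Y):=2\langle i_XH,i_YH\rangle,\quad F^2(X,Y):=\langle i_XF,i_YF\rangle,
$$
and $(F\hook H)(X):=\langle F,i_XH\rangle$. With $\nabla$ the Levi-Civita connection of $g$, let
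$$
g(\nabla^\pm_XY,Z):=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).
$$
For a function $f$ we put $\Ric_f:=\Ric+\nabla df$ and $d_f^*:=d^*+i_{\nabla f}$. Thus $d_f^*$ is the adjoint of $d$ for the measure $d\mu:=e^{-f}dv_g$. The formula
$$
\delta_f(v):=\mathrm{div}(\pi v)-df(\pi v)
$$
defines a divergence operator on $E$. Any other one has the form $\delta_f-\langle\sigma,\cdot\rangle$ with $\sigma\in\Gamma(E)$.

\subsection{The Ricci tensors}

Let $D$ be a Levi-Civita generalized connection of $E_-$ with divergence $\delta$, and let $R^D$ be its curvature. The Ricci tensors are
$$
\Ric^{\delta,\pm}(w,v):=\mathrm{tr}_{E_\pm}R^D(\cdot,w)v,\qquad w\in E_\mp,\ v\in E_\pm .
$$
They depend only on $E_-$ and $\delta$, see \cite{GF19}.

\begin{defn}
The triple $(g,H,F)$ is an {\cmssl odd generalized Einstein metric with divergence $\delta$} if $\Ric^{\delta,+}=0$ and $\Ric^{\delta,-}=0$.
\end{defn}

Since $D$ is torsion-free and preserves $E_\pm$, we have $D_wv=[w,v]_\pm$ for $w\in\Gamma(E_\mp)$ and $v\in\Gamma(E_\pm)$. By the Koszul formula this reads
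\begin{equation}\label{mixed}
\begin{aligned}
D_{X_+}Y_-&=(\nabla^+_XY)_-,& D_{e_0}Y_-&=-(i_YF)_-,\\
D_{X_-}Y_+&=(\nabla^-_XY)_++F(X,Y)e_0,\quad& D_{X_-}e_0&=-(i_XF)_+.
\end{aligned}
\end{equation}

\begin{lem}\label{ricci}
Define
$$
\mathcal R:=\Ric_f-\tfrac14H^2-F^2,\quad \mathcal B:=d_f^*H,\quad \mathcal C:=d_f^*F-F\hook H.
$$

i) For $\delta=\delta_f$ we have
\begin{align*}
\Ric^{\delta,+}(X_-,Y_+)&=\Ric^{\delta,-}(Y_+,X_-)=(\mathcal R+\tfrac12\mathcal B)(X,Y),\\
\Ric^{\delta,+}(X_-,e_0)&=\Ric^{\delta,-}(e_0,X_-)=-\mathcal C(X).
\end{align*}

ii) Replacing $\delta$ by $\delta-\langle\sigma,\cdot\rangle$ adds $\langle D_w\sigma_\pm,v\rangle$ to $\Ric^{\delta,\pm}(w,v)$.
\end{lem}

\begin{proof}
Let $w\in\Gamma(E_\mp)$ and $v,z\in\Gamma(E_\pm)$. From $[z,w]=D_zw-D_wz$ we obtain
$$
R^D(z,w)v=D_z(D_wv)-(D_w(Dv))(z)-D_{D_zw}v.
$$
Taking the trace in $z$ gives (compare \cite{SV})
\begin{equation}\label{trace}
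\Ric^{\delta,\pm}(w,v)=\delta(D_wv)-\pi(w)\,\delta(v)-\mathrm{tr}_{E_\pm}(z\mapsto D_{D_zw}v).
\end{equation}
The last term involves only the operators (\ref{mixed}), which do not depend on $\delta$. Claim ii) follows.

For claim i) assume first that $f=0$, and evaluate (\ref{trace}) at a point where $\nabla X=\nabla Y=0$. For the pair $X_-,Y_+$, taken in either order, the first two terms sum to $(\Ric+\frac12d^*H)(X,Y)$ and the trace equals $(\frac14H^2+F^2)(X,Y)$. For the pair $X_-,e_0$, taken in either order, the first two terms sum to $-(d^*F)(X)$ and the trace equals $-(F\hook H)(X)$. The case of general $f$ follows from ii) with $\sigma=2df=(\nabla f)_+-(\nabla f)_-$.
\end{proof}

\subsection{The generalized Einstein equation}

\begin{prop}\label{gradient}
Let $M$ be compact. The triple $(g,H,F)$ is odd generalized Einstein with divergence $\delta$ if and only if there is a function $f$ such that
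\begin{equation}\label{system}
\Ric_f=\tfrac14H^2+F^2,\qquad d_f^*H=0,\qquad d_f^*F=F\hook H,
\end{equation}
and $\delta=\delta_f-\langle\sigma,\cdot\rangle$, where $D_w\sigma_\pm=0$ for all $w\in E_\mp$. The function $f$ is determined by $(g,H,F)$ up to an additive constant.
\end{prop}

\begin{proof}
The conditions are sufficient by Lemma \ref{ricci}. Two functions satisfying (\ref{system}) have the same Hessian, so they differ by a constant.

For the converse, let $\Lambda$ be the minimum of
$$
\int_M\left(\mathrm{scal}+|df|^2-\tfrac12|H|^2-|F|^2\right)d\mu
$$
over all $f$ with $\int_Md\mu=1$, and let $f$ be the minimizer. The number $\Lambda$ is the lowest eigenvalue of a Schr\"odinger operator. It is simple, so it depends smoothly on $(g,H,F)$. Perelman's variation formula \cite{Pe} gives
$$
\dot\Lambda=-\int_M\left(\langle\mathcal R,\dot g\rangle+\langle H,\dot H\rangle+2\langle F,\dot F\rangle\right)d\mu .
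$$
For any vector field $Z$, relations (\ref{bianchi}) give $\mathcal L_ZF=di_ZF$ and $\mathcal L_ZH=di_ZH-2\,i_ZF\wedge F$. Since $\Lambda$ is invariant under diffeomorphisms,
\begin{equation}\label{id1}
\int_M\left(\langle\mathcal R,\mathcal L_Zg\rangle+\langle\mathcal B,i_ZH\rangle+2\langle\mathcal C,i_ZF\rangle\right)d\mu=0.
\end{equation}
From $(d_f^*)^2=0$ and $ds\wedge F=d(sF)$ we also obtain, for any function $s$,
\begin{equation}\label{id2}
\int_M\langle\mathcal B,dZ\rangle\,d\mu=0,\qquad \int_M\left(\langle\mathcal C,ds\rangle+s\langle\mathcal B,F\rangle\right)d\mu=0.
\end{equation}
Now write $\delta=\delta_f-\langle\sigma,\cdot\rangle$ and $\sigma_+=Z_++se_0$. By Lemma \ref{ricci} and (\ref{mixed}), the equation $\Ric^{\delta,+}=0$ is equivalent to
\begin{equation}\label{soliton}
\mathcal R=-\tfrac12\mathcal L_Zg,\qquad \mathcal B=2sF-dZ-i_ZH,\qquad \mathcal C=ds-i_ZF.
\end{equation}
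Pair these three relations with $2\mathcal R$, $\mathcal B$ and $2\mathcal C$ respectively, add them and integrate. Relations (\ref{id1}) and (\ref{id2}) show that
$$
\int_M\left(2|\mathcal R|^2+|\mathcal B|^2+2|\mathcal C|^2\right)d\mu=0.
$$
This proves (\ref{system}). The condition on $\sigma$ then follows from Lemma \ref{ricci} ii).
\end{proof}

By a {\cmssl solution} we mean a quadruple $(g,H,F,f)$ which satisfies (\ref{bianchi}) and (\ref{system}). Homotheties map solutions to solutions. On a compact manifold $f$ is preserved by all automorphisms of $(g,H,F)$, because its differential and its maximum are.

\section{Parallel vector fields}\label{parallel}

\subsection{Existence of parallel vector fields}

We use the following form of the splitting theorem of Lichnerowicz \cite{Li}, see also \cite[Section 6]{WW}: {\it if $M$ is compact and $\Ric_f\geq0$, then the universal cover of $M$ is a Riemannian product $\mathbb R^k\times N$, where $N$ is compact and $f$ is constant along $\mathbb R^k$.}

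\begin{lem}\label{split}
Let $(g,H,F,f)$ be a solution on a compact manifold. Its lift to the universal cover is the product of a flat $\mathbb R^k$ with a solution on a compact simply connected manifold $N$.
\end{lem}

\begin{proof}
The splitting theorem applies by (\ref{system}). If $X$ is a parallel vector field along $\mathbb R^k$, then $\Ric_f(X,X)=0$, so $i_XH=0$ and $i_XF=0$. By (\ref{bianchi}), also $\mathcal L_XH=0$ and $\mathcal L_XF=0$. Hence $H$ and $F$ are pulled back from $N$, and the equations restrict to $N$.
\end{proof}

The next proposition is the source of symmetry when there is no flat factor.

\begin{prop}\label{bochner}
Let $M$ be compact, and assume that $Q:=\Ric_f-\frac14H^2$ is positive semi-definite. Let $\Omega$ be an exact $2$-form with $d_f^*\Omega=\Omega\hook H$. Then every $1$-form $A$ with $dA=\Omega$ and $d_f^*A=0$ satisfies
$$
\nabla^+A=0,\qquad Q(A,A)=0,\qquad A(f)=0,
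$$
and such a form $A$ exists.
\end{prop}

\begin{proof}
To obtain $A$, take any potential $A'$ of $\Omega$, solve $d_f^*d\chi=d_f^*A'$ and put $A:=A'-d\chi$. Since
\begin{equation}\label{nablaA}
(\nabla^+_XA)(Y)=(\nabla_XA)(Y)-\tfrac12H(A,X,Y),
\end{equation}
we have
$$
|\nabla^+A|^2=|\nabla A|^2-\langle\Omega\hook H,A\rangle+\tfrac14H^2(A,A).
$$
As $d_f^*A=0$, the weighted Bochner formula gives
$$
\int_M\left(|\nabla A|^2+\Ric_f(A,A)\right)d\mu=\int_M|dA|^2d\mu=\int_M\langle d_f^*\Omega,A\rangle\,d\mu .
$$
Combining the last two relations, we obtain
$$
\int_M\left(|\nabla^+A|^2+Q(A,A)\right)d\mu=\int_M\langle d_f^*\Omega-\Omega\hook H,A\rangle\,d\mu=0.
$$
Both terms on the left are non-negative, so they vanish. By (\ref{nablaA}), $A$ is a Killing field. Thus $d^*A=0$, and $d_f^*A=0$ becomes $A(f)=0$.
\end{proof}

\subsection{Reduction along a parallel vector field}

Let $V$ be a unit vector field with dual $1$-form $\eta$, and put $\Phi:=d\eta$. By (\ref{nablaA}), $\nabla^+V=0$ holds if and only if $V$ is Killing and $i_VH=\Phi$. Assume this, together with $i_VF=0$, $V(f)=0$ and (\ref{bianchi}). Then $\mathcal L_VH=0$ and $\mathcal L_VF=0$, so that
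$$
g=g_0+\eta^2,\qquad H=\eta\wedge\Phi+H_0,
$$
where $g_0,H_0,\Phi,F$ and $f$ descend to the local orbit spaces of $V$. Relations (\ref{bianchi}) become $dF=0$ and $dH_0+\Phi\wedge\Phi+F\wedge F=0$.

\begin{lem}\label{reduction}
In this setting, (\ref{system}) is equivalent to the following system on the local orbit spaces, in which all operations refer to $g_0$:
\begin{equation}\label{reduced}
\begin{gathered}
\Ric_f=\tfrac14H_0^2+\Phi^2+F^2,\qquad d_f^*H_0=0,\\
d_f^*\Phi=\Phi\hook H_0,\qquad d_f^*F=F\hook H_0 .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $Y,Y'$ be orthogonal to $V$. We write quantities on $M$ on the left and quantities of $g_0$ on the right. The O'Neill formulae and the definition of $H^2$ give
\begin{align*}
\Ric_f(V,V)&=\tfrac12|\Phi|^2,& H^2(V,V)&=2|\Phi|^2,\\
\Ric_f(V,Y)&=\tfrac12(d_f^*\Phi)(Y),& H^2(V,Y)&=2(\Phi\hook H_0)(Y),\\
\Ric_f(Y,Y')&=(\Ric_f-\tfrac12\Phi^2)(Y,Y'),& H^2(Y,Y')&=(H_0^2+2\Phi^2)(Y,Y').
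\end{align*}
Moreover, integration against invariant forms shows that
\begin{align*}
d_f^*H&=d_f^*H_0-\eta\wedge(d_f^*\Phi-\Phi\hook H_0),\\
d_f^*F&=d_f^*F+\langle F,\Phi\rangle\eta ,
\end{align*}
while $F\hook H=F\hook H_0+\langle F,\Phi\rangle\eta$. The claim follows by substitution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-n}]
Let $f$ be given by Proposition \ref{gradient}. Proposition \ref{bochner}, with $\Omega=F$ and $Q=F^2$, proves i) and also gives $i_AF=0$ and $A(f)=0$.

Claims ii) and iii) are trivial when $A=0$. Otherwise write $A=a\eta$, where $a=|A|_g>0$ is constant. Then Lemma \ref{reduction} applies, with $F=a\Phi$. Put $\tilde\eta:=\sqrt{1+a^2}\,\eta$. Relations (\ref{deform}) become
$$
\tilde g=g_0+\tilde\eta^2,\qquad \tilde H=\tilde\eta\wedge d\tilde\eta+H_0,\qquad A=\frac{a}{\sqrt{1+a^2}}\,\tilde\eta .
$$
Hence $\tilde H$ is closed, $A$ is parallel for $(\tilde g,\tilde H)$ and $|A|_{\tilde g}<1$. The system (\ref{reduced}) does not change when the pair $(\Phi,a\Phi)$ is replaced by $(\sqrt{1+a^2}\,\Phi,0)$. Therefore $(g,H,F,f)$ is a solution if and only if $(\tilde g,\tilde H,0,f)$ is a solution. This proves ii).

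For iii), note that the flow of $A$ preserves $\tilde g$ and $\tilde H$, hence also $f$. There is a unique $a>0$ with $|A|_{\tilde g}=a/\sqrt{1+a^2}$, and the above argument can be reversed.
\end{proof}

\section{The $3$-dimensional case}\label{three}

\subsection{The transverse equation}

Consider the setting of Lemma \ref{reduction} on an oriented $3$-manifold, with $F\neq0$. Then $H_0=0$. Let $\vol_0$ be the area form of $g_0$, $K$ its Gauss curvature and $J$ its complex structure. The last two equations (\ref{reduced}) say that
\begin{equation}\label{cp}
\Phi=c\,e^f\vol_0,\qquad F=p\,e^f\vol_0,
\end{equation}
for constants $c$ and $p\neq0$. With $\kappa:=\sqrt{c^2+p^2}$, the first equation becomes
\begin{equation}\label{surface}
\nabla df+Kg_0=\kappa^2e^{2f}g_0 .
\end{equation}

\begin{lem}\label{local}
Let $f$ satisfy (\ref{surface}) on an oriented surface, with $\kappa>0$.

i) There are constants $P$ and $\lambda$ such that
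\begin{equation}\label{integrals}
\nabla df=(Pe^f-\kappa^2e^{2f})g_0,\qquad |df|^2=2Pe^f-\kappa^2e^{2f}-\lambda .
\end{equation}

ii) Consider two such surfaces with the same $\kappa,P,\lambda$, and a point on each at which $f$ has the same value. Then these points have neighbourhoods related by an orientation-preserving isometry which preserves $f$.
\end{lem}

\begin{proof}
By (\ref{surface}), $\nabla df=\nu g_0$ with $\nu=\kappa^2e^{2f}-K$. The identity $\mathrm{div}\,\nabla df=d\,\mathrm{tr}\,\nabla df+K\,df$ gives $d\nu=-K\,df$. Hence $P:=e^{-f}\nu+\kappa^2e^f$ is constant. Integrating $d|df|^2=2\nu\,df$ gives the second relation (\ref{integrals}).

In the situation of ii), $|df|$ has the same value at the two points. Choose an orientation-preserving linear isometry of the tangent planes which matches the gradients. Along any unit speed geodesic, $f$ solves $f''=Pe^f-\kappa^2e^{2f}$. So $f$ is the same function in the corresponding normal coordinates, and so is $K=2\kappa^2e^{2f}-Pe^f$. In these coordinates the metric is determined by $K$, through the Jacobi equation.
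\end{proof}

Assume now that the surface is compact, or that it is a local orbit space of a compact $3$-manifold. In the second case $P$ and $\lambda$ are globally defined and locally constant, hence constant. Let $u_-\leq u_+$ be the global extrema of $u:=e^{-f}$. They are roots of the right-hand side of $|du|^2=-\lambda u^2+2Pu-\kappa^2$. It follows that
$$
\lambda u_-u_+=\kappa^2,\qquad 2P=\lambda(u_-+u_+).
$$
(When $u_-=u_+$, this follows directly from (\ref{integrals}).) Adding a constant to $f$ and applying a homothety, we can therefore arrange that
\begin{equation}\label{normal}
u_\pm=R^{\pm1},\quad \kappa=2,\quad \lambda=4,\quad P=2(R+R^{-1}),\qquad\text{where } R\geq1 .
\end{equation}

\subsection{The classification when $\pi_1(M)$ is infinite}

\begin{lem}\label{round}
A solution with $F\neq0$ on a compact simply connected surface is homothetic to $(g_{S^2},0,\vol_{S^2})$, and $f$ is constant.
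\end{lem}

\begin{proof}
The system (\ref{system}) reduces to $F=\kappa e^f\vol_0$ and (\ref{surface}), for a suitable orientation. Normalize as in (\ref{normal}) and suppose that $R>1$. As for $2$-dimensional Ricci solitons, $J\nabla f$ is a Killing field. It vanishes where $u=u_\pm$. By (\ref{integrals}), its flow rotates the tangent planes at these points with angular speeds $2(1-R^{-2})$ and $2(R^2-1)$ respectively.

An isometry is the identity if and only if its differential at a fixed point is the identity. So the two rotations have the same minimal period. This contradicts $R>1$. Hence $f$ is constant, and $K=\kappa^2e^{2f}$.
\end{proof}

\begin{prop}\label{infinite}
If $\pi_1(M)$ is infinite, then case i) of Theorem \ref{main} holds and $M$ is the mapping torus of a rotation of $S^2$.
\end{prop}

\begin{proof}
In Lemma \ref{split} we have $k\geq1$. As $F\neq0$, the factor $N$ is a surface, and Lemma \ref{round} applies. The deck group preserves $F$, so it is contained in $SO(3)\times\mathrm{Isom}(\mathbb R)$. Every element of $SO(3)$ has a fixed point on $S^2$. Hence a non-trivial deck transformation acts on $\mathbb R$ by a non-trivial translation. Since the action is proper and cocompact, the deck group is infinite cyclic.
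\end{proof}

\subsection{The classification when $\pi_1(M)$ is finite}

\begin{lem}\label{model}
The structures (\ref{family}), with $f=-\log u$, are real analytic solutions. They are in the setting of Lemma \ref{reduction}, with $\eta=\cos\theta\,\beta$, $c=2\cos\theta$ and $p=2\sin\theta$, and they satisfy (\ref{normal}).
\end{lem}

\begin{proof}
Write $z_1=\sin r\,e^{i\varphi_1}$ and $z_2=\cos r\,e^{i\varphi_2}$, where $0\leq r\leq\frac\pi2$. Then $u=R\sin^2r+R^{-1}\cos^2r$ and
$$
g_R=dr^2+u^{-1}\left(R^{-1}\sin^2r\,d\varphi_1^2+R\cos^2r\,d\varphi_2^2\right).
$$
This is positive definite, also along the circles $r=0$ and $r=\frac\pi2$. Put $\rho:=u^{-1}\sin r\cos r$ and $\gamma:=R^{-1}d\varphi_1-R\,d\varphi_2$. A direct computation gives
$$
g_R=g_0+\beta^2,\qquad g_0=dr^2+\rho^2\gamma^2,\qquad d\beta=\frac2u\,\rho\,dr\wedge\gamma .
$$
The Killing field $R\partial_{\varphi_1}+R^{-1}\partial_{\varphi_2}$ is annihilated by $\gamma$ and has value $1$ under $\beta$. Thus $g=g_0+\eta^2$, $H=\eta\wedge d\eta$, and (\ref{cp}) holds with the stated constants.

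It remains to check (\ref{surface}) with $\kappa=2$. For $R=1$ we have $f=0$ and $K=4$. For $R>1$ we have $f'=-2(R-R^{-1})\rho$, so that $\nabla df=f''g_0$ and $K=-f'''/f'$. With $P=2(R+R^{-1})$,
$$
u''=P-4u,\qquad (u')^2=-4u^2+2Pu-4 .
$$
Hence $f''=Pu^{-1}-4u^{-2}$ and $K=8u^{-2}-Pu^{-1}$. Their sum is $4e^{2f}$, as required.
\end{proof}

\begin{prop}\label{finite}
If $\pi_1(M)$ is finite, then case ii) of Theorem \ref{main} holds, for a unique pair $(R,\theta)$. The automorphism group of (\ref{family}) is $U(2)$ for $R=1$ and $U(1)\times U(1)$ for $R>1$.
\end{prop}

\begin{proof}
We may assume that $M$ is compact and simply connected. By Poincar\'e duality $b_2(M)=0$, so $F$ is exact. Proposition \ref{bochner} gives $F=dA$, where $A=\tan\theta\,\eta$ for some $\theta\in(0,\frac\pi2)$, and the unit vector field $V$ dual to $\eta$ satisfies
$$
\nabla^+V=0,\qquad i_VF=0,\qquad V(f)=0 .
$$
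Thus (\ref{cp}) holds with $p=c\tan\theta$. In particular $c\neq0$, and we orient $M$ so that $c>0$. After the normalization (\ref{normal}) we have $c=2\cos\theta$ and $p=2\sin\theta$.

Let $x\in M$. Choose a point $y$ of the model (\ref{family}), with the same $R$ and $\theta$, at which $u$ has the value $u(x)$. By Lemmas \ref{local} and \ref{model}, the local orbit spaces at $x$ and $y$ are related by an orientation-preserving isometry which preserves $f$. By (\ref{cp}), it also preserves $d\eta$. Locally $\eta$ is the sum of the differential of a flow parameter and a basic $1$-form. By the Poincar\'e lemma, the isometry therefore lifts to a local diffeomorphism which preserves $\eta$. This lift preserves $g$, $H$ and $F$.

So $M$ is locally isomorphic to the model at every point. Local isometries of an analytic metric are analytic, and hence these charts make $(M,g,H,F)$ real analytic. A local isometry between complete simply connected analytic manifolds extends to a global isometry \cite[Chapter VI, \S6]{KN}. By analyticity, the extension preserves $H$ and $F$.

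Since $b_1(M)=0$, the potential $A$ with $d_f^*A=0$ is unique. Therefore $R^2=u_+/u_-$ and $\tan\theta=|A|$ are invariants of the homothety class.

For the same reason, an automorphism of (\ref{family}) preserves $u$ and $A=\sin\theta\,\beta$. It then preserves $g_R=g+A\otimes A$ and the orientation. For $R=1$ this characterizes $U(2)$. For $R>1$ it preserves the circle $\{u=u_-\}$. The torus $U(1)\times U(1)$ consists of automorphisms, and it acts transitively on the positive orthonormal frames along this circle with first vector $V$. Hence it is the whole group.
\end{proof}

Propositions \ref{infinite} and \ref{finite}, together with Lemma \ref{model}, prove Theorem \ref{main}.

For Corollary \ref{topology}, note that the mapping torus of a rotation is diffeomorphic to $S^2\times S^1$. Moreover, every finite subgroup of $SO(4)$ acting freely on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$, see \cite[\S4]{Sc}. So the solutions with $R=1$ descend to every spherical space form.

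\subsection{The divergence operators}

Let $\mathfrak a$ be the Lie algebra of Killing fields preserving $H$ and $F$ on one of the simply connected spaces in Theorem \ref{main}. It has dimension $4$ when $f$ is constant and dimension $2$ otherwise. On $S^2\times\mathbb R$ we put $V:=\partial_t$.

\begin{prop}\label{divergences}
The divergence operators for which such a space is generalized Einstein are exactly the operators
$$
\delta_f-\langle bV_-+Z_++s_Ze_0,\ \cdot\ \rangle,\qquad b\in\mathbb R,\ Z\in\mathfrak a,
$$
where the function $s_Z$ is defined by $dZ+i_ZH=2s_ZF$. On a quotient, the admissible operators are those which are invariant under the deck group.
\end{prop}

\begin{proof}
By Lemma \ref{ricci}, we need to find the sections $\sigma$ with $D_w\sigma_\pm=0$ for all $w\in E_\mp$. For $\sigma_-=X_-$, the conditions are $\nabla^+X=0$ and $i_XF=0$. Since $\ker F=\mathbb RV$, this means that $X=bV$ with $b$ constant. For $\sigma_+=Z_++se_0$, the conditions are (compare (\ref{soliton}))
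\begin{equation}\label{sigma}
\mathcal L_Zg=0,\qquad dZ+i_ZH=2sF,\qquad ds=i_ZF.
\end{equation}
They imply that $\mathcal L_ZF=0$ and $\mathcal L_ZH=0$, and that $s$ is determined by $Z$. It remains to exhibit $\dim\mathfrak a$ independent solutions of (\ref{sigma}).

One solution is $Z=V$, $s=c/p$. For the others, let $\psi$ be a basic function whose transverse Hessian is $\nu g_0$, and let $m$ be a basic function with $dm=ce^fd\psi$. Then $Z=J\nabla\psi+mV$ is Killing, and
$$
dZ+i_ZH=2(\nu+mce^f)\vol_0,\qquad i_ZF=-pe^fd\psi .
$$
If $f=0$, take for $\psi$ any first eigenfunction of the round base, and $m=c\psi$. Then $\nu=-\kappa^2\psi$, and (\ref{sigma}) holds with $s=-p\psi$. This gives three more solutions. If $f$ is not constant, take $\psi=f$ and $m=ce^f$. By (\ref{integrals}), relations (\ref{sigma}) hold with $s=P/p-pe^f$.
\end{proof}

\section{Further consequences}\label{further}

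\subsection{Higher dimensions}

\begin{cor}\label{obstruction}
Let $(g,H,F)$ be a Riemannian odd generalized Einstein metric on a compact manifold with $b_3(M)=0$. If $F$ is exact, then $H=0$, $F=0$ and $g$ is Ricci-flat. In particular, this conclusion holds for every solution when $b_2(M)=b_3(M)=0$.
\end{cor}

\begin{proof}
The form $\tilde H$ of Theorem \ref{main-n} is exact, and it is annihilated by the operator $d_f^*$ of $\tilde g$. Hence $\tilde H=0$. Then $A$ is parallel for the Levi-Civita connection of $\tilde g$, so $F=dA=0$ and $H=\tilde H=0$. Finally, a compact steady Ricci soliton is Ricci-flat \cite{Pe}.
\end{proof}

\begin{cor}\label{four}
Let $(g,H,F)$ be a Riemannian odd generalized Einstein metric with $F\neq0$ on a compact $4$-manifold $M$.

i) If $\pi_1(M)$ is infinite, then the universal cover is, up to a homothety, the product of $\mathbb R$ with one of the spaces in Theorem \ref{main}.

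ii) If $\pi_1(M)$ is finite, then the universal cover has indefinite intersection form.
\end{cor}

\begin{proof}
Claim i) follows from Lemmas \ref{split} and \ref{round} and Theorem \ref{main}. In case ii) the universal cover is compact and has $b_3=0$. On it we have $[F]\neq0$ by Corollary \ref{obstruction}, and $[F]^2=0$ by (\ref{bianchi}).
\end{proof}

\subsection{Non-abelian gauge fields}

Let $\mathbf F$ be the curvature of a principal connection whose adjoint bundle $W$ carries a parallel positive definite scalar product. Consider (\ref{bianchi}) and (\ref{system}) with $F$ replaced by $\mathbf F$. Here $d$ and $d_f^*$ act on $\mathbf F$ covariantly, and the quadratic terms are contracted in $W$. Up to normalization, this is the generalized Einstein equation with divergence $\delta_f$ on a heterotic Courant algebroid \cite{GF14}.

\begin{prop}
Let $(g,H,\mathbf F,f)$ solve this system on a compact $3$-manifold. Assume that $\langle\mathbf F,s\rangle\neq0$ for some parallel section $s$ of $W$. Then $\mathbf F=\xi\otimes F$, where $\xi$ is a parallel unit section and $(g,H,F)$ is one of the solutions in Theorem \ref{main}.
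\end{prop}

\begin{proof}
We work on the universal cover. There is a unit vector field $V$ with $\nabla^+V=0$, $V(f)=0$ and $i_V\mathbf F=0$. Indeed, if $\pi_1(M)$ is infinite, we take $V$ along the flat factor, as in Lemma \ref{split}. Otherwise we apply Proposition \ref{bochner} to $\Omega=\langle\mathbf F,s\rangle$, which is closed and hence exact, with $Q=\mathbf F^2$.

Thus $\mathbf F=e^f\xi'\otimes*\eta$ for a section $\xi'$ of $W$. Since $e^f{*\eta}$ is closed, the Bianchi identity gives $\nabla_V\xi'=0$. Write $H=h\,\vol_g$, so that $d\eta=h\,{*\eta}$. The last equation (\ref{system}) reads $d^\nabla(\xi'\otimes\eta)=h\,\xi'\otimes*\eta$, that is, $\nabla\xi'\wedge\eta=0$. Hence $\xi'$ is parallel.

Let $\xi$ be the unit multiple of $\xi'$ with $\langle\xi,s\rangle>0$. It descends to $M$, and $(g,H,\langle\mathbf F,\xi\rangle,f)$ is a solution with non-zero $2$-form.
\end{proof}

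\end{document}
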